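\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{A short construction of flows\\ for multi-index rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bellingeri, Bruned and Hou on flows and
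translations for scalar equations driven by a multi-index rough path of
regularity $\gamma$. It uses Taylor's formula, the Arzel\`a--Ascoli theorem and
the order of the real line, and needs no log-ODE and no sewing lemma. The
uniqueness statement has to be corrected: for vector fields of class
$\CC^\alpha$ we prove it when $\alpha\ge1/\gamma$, and we disprove it whenever
$\lfloor1/\gamma\rfloor<\alpha<1/\gamma$. Existence holds in the whole range
$\alpha>\lfloor1/\gamma\rfloor$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This note is about the rough differential equation
\begin{equation}\label{RDE}
\dd Y_t=f_0(Y_t)\,\dd t+\sum_{i=1}^d f_i(Y_t)\,\dd X^i_t,\qquad t\in[0,T],
\end{equation}
with a real unknown $Y$, vector fields $f_0$ and $f=(f_1,\dots,f_d)$, and a
$\gamma$-H\"older signal $X$, where $0<\gamma<1$. The equation acquires a
meaning once $X$ is enhanced with iterated integrals, indexed by words
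\cite{Lyo98} or by trees \cite{Gub10}. A scalar equation sees only certain sums
of these integrals, and Linares \cite{Li23} organised those sums into a
multi-index rough path $\X$.

Bellingeri, Bruned and Hou \cite{BBH} solved \eqref{RDE} for such a driver by
the method of Bailleul \cite{B15}, in the Hopf-algebraic form due to Kern and
Lyons \cite{KL23}; see also \cite{Lej}. They estimate the logarithm of $\X$,
solve an ordinary differential equation built from it, expand its solution
through an action of forests by differential operators, and apply a sewing lemma
for flows. Another route is to lift $\X$ to a geometric rough path and appeal to
the geometric theory \cite[Section 6.3]{KL23}. The usual algebraic condition for
a Picard iteration fails for multi-indices \cite{BHLZ}.

We work directly with the expansion $\Phi_{s,t}$ that defines the equation, see
\eqref{Phi}. The proof has three steps.
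\begin{enumerate}
\item Written for polynomials, Chen's relation is Taylor's formula in one
variable. This compares $\Phi_{u,t}\circ\Phi_{s,u}$ with $\Phi_{s,t}$ for all
$\gamma$ at once.
\item Halving an interval gives one inequality, which bounds both solutions and
Euler approximations. So solutions exist, and the largest ones form a flow.
\item Over a short step, the gap between two solutions is essentially multiplied
by a positive number. Over $2^n$ equal steps of total length $h$, the product of
these numbers is at most $2e^{Cnh}$. For small $h$ this is too little to open a
gap.
\end{enumerate}

To state the result, put $N=\lfloor1/\gamma\rfloor$. We write $\CC^\alpha$ for
the functions with $\lfloor\alpha\rfloor$ continuous derivatives, the last of
which is locally H\"older of exponent $\alpha-\lfloor\alpha\rfloor$. In
$\CC^\alpha_b$ the function, these derivatives and the H\"older constant are
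bounded on $\R$. Solutions are defined in Section \ref{sec:sol}, and the
translated objects $T_\ell\X$ and $f^\ell$ in Section \ref{sec:trans}.

\begin{theorem}\label{main}
Let $\X$ be a multi-index rough path of regularity $\gamma\in(0,1)$. Let
$f\in\CC^{\alpha_1}$ and $f_0\in\CC^{\alpha_2}$, with $\alpha_1>N$ and
$\alpha_2>1$.
\begin{enumerate}
\item[(i)] Equation \eqref{RDE} has a local flow solution. It has a global one
if $f$ is linear or in $\CC_b^{\alpha_1}$, and $f_0$ is linear or in
$\CC_b^{\alpha_2}$.
\item[(ii)] If $\alpha_1\ge1/\gamma$, the flow solution is unique, and so is the
Davie solution with a given initial value.
\item[(iii)] For every $\alpha_1\in(N,1/\gamma)$, both uniqueness statements
fail for some $\X$ and some $f\in\CC_b^{\alpha_1}$, with $d=2$ and $f_0=0$.
\item[(iv)] Let $M\ge1$ be an integer, let $\ell_0,\dots,\ell_d$ vanish on the
multi-indices with $|\beta|_\gamma>M$, and let $\alpha_1>MN$. Suppose that $f_0$
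has the derivatives needed to write the expansion for $f^\ell$. Then the
equation with driver $T_\ell\X$ and fields $f_i$ has the same solutions as the
equation with driver $\X$ and fields $f_i^\ell$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the statement in \cite{BBH}]\label{rem:statement}
The main theorem of \cite{BBH} asserts uniqueness for all $\alpha_1>N$. We do
not prove this, because by (iii) it is false. Part (ii) covers every exponent of
that range for which it is true. The step of \cite[Section 3.1]{BBH} that needs
more regularity is the Lipschitz bound on the remainder of the log-ODE
expansion, since that remainder contains $f^{(N)}$.

There are two smaller differences. For a global flow, \cite{BBH} asks that the
expansion hold with a constant independent of the starting point $y$. We obtain
this for bounded fields. In the linear cases we obtain the constant $c(1+|y|)$,
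which is optimal already for $\dot Y=Y$. Finally, the proviso on $f_0$ in (iv)
is left implicit in \cite{BBH}.
\end{remark}

\begin{remark}[Origin of the ideas]
The closest earlier work is that of Davie \cite{Dav}, who treats systems with
$\gamma>1/3$; for geometric rough paths of any regularity see \cite{FV10}. We
take from Davie the use of the Euler scheme with compactness, the recursion over
halved intervals, and the observation that one can afford a logarithmic loss at
$\alpha_1=1/\gamma$. His examples of non-uniqueness for systems suggested (iii).
Estimates such as \eqref{defect} and \eqref{triangle} underlie the theory of
Brault and Lejay \cite{BL1,BL2}, who obtain flows without uniqueness from a
selection theorem. Extremal solutions and the study of the gap go back to Peano
and Osgood. The formal content of step 1 is the composition law of multi-index
B-series \cite{BEH}, and the identity \eqref{subst} behind (iv) is from
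\cite{BBH}.

The gain over Davie's method lies in steps 1 and 3. Step 1 replaces the
computations with iterated integrals by one Taylor expansion. Step 3 removes the
uniform Lipschitz bound on long compositions of approximate flows, on which
uniqueness rests in \cite{Dav,B15,BL2}. It also covers $\alpha_1=1/\gamma$,
which in \cite{Dav} takes a second proof comparing the remainders of two
solutions.
\end{remark}

Section \ref{sec:rp} recalls the definitions and carries out step 1 in
Proposition \ref{prop:taylor}. Section \ref{sec:sol} contains steps 2 and 3,
which give (i) and (ii), and ends with the counterexample (iii). Nothing else
depends on that example. Section \ref{sec:trans} proves (iv). From \cite{BBH} we
assume only definitions.

\section{Multi-index rough paths and their expansions}\label{sec:rp}

Throughout, $s\le u\le t$ are times in $[0,T]$, and
\[
h=t-s,\qquad a=(N+1)\gamma\in(1,1+\gamma],\qquad \theta=1/\gamma-N\in[0,1).
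\]
The symbol $O(\cdot)$ is uniform in the times and, unless stated otherwise,
locally uniform in space. The fields $f$ and $f_0$ are as in Theorem \ref{main}.

\subsection{Algebraic setting}

Consider real polynomials in commuting variables $z_{(i,k)}$, of \emph{type}
$i\in\{0,\dots,d\}$ and \emph{arity} $k\ge0$. Let $D$ be the derivation with
$Dz_{(i,k)}=z_{(i,k+1)}$. A \emph{multi-index} is a monomial
$z^\beta=\prod z_{(i,k)}^{\beta(i,k)}$. Its degree is $|\beta|$, and
$|\beta|_\gamma$ is its degree when the variables of type $0$ have weight
$1/\gamma$. Its symmetry factor is $S(z^\beta)=\prod(k!)^{\beta(i,k)}$. It is
\emph{populated} if its arities add up to $|\beta|-1$. The set $\M$ of populated
multi-indices has finitely many elements of each degree.

A \emph{forest} is a formal commutative product, written $\bullet$, of elements
of $\M$. The associative Guin--Oudom product \cite{OG} of two forests is
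\begin{equation}\label{star}
\prod^{\bullet}_{1\le i\le n}z^{\beta_i}\ \star\prod^{\bullet}_{1\le j\le m}z^{\nu_j}
=\sum_{I_0\sqcup\dots\sqcup I_m=\{1,\dots,n\}}\
\prod^{\bullet}_{i\in I_0}z^{\beta_i}\ \bullet\prod^{\bullet}_{1\le j\le m}
\Big(\prod_{i\in I_j}z^{\beta_i}\cdot D^{|I_j|}z^{\nu_j}\Big).
\end{equation}
We discard forests of total degree greater than $N$. The characters are then the
elements $\exp_\bullet(x)$, where $x$ is a linear combination of populated
multi-indices of degree at most $N$. They form a Lie group under $\star$, whose
Lie algebra consists of these $x$.

\subsection{Rough paths and Chen's relation}

\begin{definition}
A \emph{multi-index rough path} of regularity $\gamma$ is a family of characters
\[
\X_{s,t}=\exp_\bullet(x_{s,t}),\qquad
x_{s,t}=\sum_{z^\beta\in\M,\ |\beta|\le N}\frac{\X_{s,t}(z^\beta)}{S(z^\beta)}\,z^\beta,
\]
with time component $\X_{s,t}(z_{(0,0)})=t-s$, such that\footnote{The factor
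$\gamma$ in the exponent is missing in \cite{BBH}. This is a misprint: without
it $X$ would be Lipschitz.}
\begin{equation}\label{rp}
\X_{s,t}=\X_{s,u}\star\X_{u,t},\qquad
\X_{s,t}(z^\beta)=O(h^{\gamma|\beta|_\gamma}).
\end{equation}
\end{definition}

A term of \eqref{star} is a single multi-index only if $m=0$ and $n=1$, or if
$m=1$ and $I_0$ is empty. Keeping these terms in \eqref{rp} gives an identity
between polynomials:
\begin{equation}\label{chen}
x_{s,t}=x_{s,u}+\sum_{n\ge0}\frac{x_{s,u}^n}{n!}\,D^nx_{u,t}
\qquad\text{up to terms of degree greater than }N.
\end{equation}
This is all the algebra needed for (i) and (ii). Together with the bound in
\eqref{rp}, it shows that $x_{s,t}$ is continuous in $(s,t)$. It remains true
when the variables of type $0$ are set to zero, since $D$ preserves types.

\subsection{Elementary differentials and Taylor's formula}

The \emph{elementary differential} $\Upsilon_f[p]$ of a polynomial $p$ is the
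function obtained by substituting $f_i^{(k)}$ for $z_{(i,k)}$. The map
$\Upsilon_f$ is multiplicative, and $\Upsilon_f[Dp]=\Upsilon_f[p]'$ when the
derivatives involved exist. Let $x^{[k]}_{s,t}$ be the part of $x_{s,t}$ that
has degree $k$ and no variable of type $0$. Set
\begin{equation}\label{Phi}
F^k_{s,t}=\Upsilon_f[x^{[k]}_{s,t}],\qquad F_{s,t}=\sum_{k=1}^NF^k_{s,t},\qquad
\Psi_{s,t}=\id+F_{s,t},\qquad \Phi_{s,t}=\Psi_{s,t}+hf_0 .
\end{equation}
The map $\Phi_{s,t}$ is the expansion by which \cite[Section 3.1]{BBH} defines
\eqref{RDE}. A populated multi-index of degree $k$ has arities at most $k-1$, so
\begin{equation}\label{Fbound}
\partial^jF^k_{s,t}=O(h^{k\gamma})\qquad\text{for }0\le j\le N-k+1.
\end{equation}
If $\alpha_1\ge1/\gamma$, the local $\theta$-H\"older constant of
$\partial^{N-k+1}F^k_{s,t}$ is also $O(h^{k\gamma})$.

All the global cases of Theorem \ref{main} satisfy the condition
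\begin{equation}\tag{G}\label{G}
f\text{ is affine or in }\CC_b^{\alpha_1},\quad\text{and}\quad f_0'\text{ is bounded.}
\end{equation}

\begin{proposition}\label{prop:taylor}
For each $R\ge1$ there are constants $L$ and $B$ such that, for $|y|,|w|\le R$,
\begin{align}
|\Phi_{s,t}(y)-y|&\le Bh^\gamma,\label{small}\\
|\Phi_{u,t}(w)-\Phi_{s,t}(y)|&\le(1+Lh^\gamma)\,|w-\Phi_{s,u}(y)|+Bh^a.\label{defect}
\end{align}
Under \eqref{G}, one can take $L$ independent of $R$ and $B$ proportional to
$R$. If in addition $f$ and $f_0$ are bounded, one can take $B$ independent of
$R$. If $\alpha_1\ge1/\gamma$, then
\begin{equation}\label{derivative}
(\Psi_{u,t}\circ\Psi_{s,u})'=\Psi_{s,t}'+O(h),\qquad
\Psi_{u,t}'(y+O(h))=\Psi_{u,t}'(y)+O(h).
\end{equation}
\end{proposition}

\begin{proof}
Put $V=F_{s,u}$, so that $V$ and $V'$ are $O(h^\gamma)$. For $m\ge-1$, let
\[
\Rem_m[G]=G\circ(\id+V)-\sum_{n=0}^m\frac{V^n}{n!}\,G^{(n)}
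\]
be the Taylor remainder of a function $G$. Then
\begin{equation}\label{Delta}
\Delta:=\Psi_{u,t}\circ\Psi_{s,u}-\Psi_{s,t}=E+\sum_{k=1}^N\Rem_{N-k}[F^k_{u,t}],
\end{equation}
where
\[
E=V+\sum_{k=1}^N\sum_{n=0}^{N-k}\frac{V^n}{n!}\,\partial^nF^k_{u,t}-F_{s,t}.
\]
Expand the powers of $V$. By \eqref{chen}, the terms of total degree at most $N$
cancel. So $E$ is a linear combination of products
$F^{k_1}_{s,u}\cdots F^{k_n}_{s,u}\,\partial^nF^k_{u,t}$ with $n\le N-k$ and
$k_1+\dots+k_n+k\ge N+1$. By \eqref{Fbound}, both $E$ and $E'$ are $O(h^a)$.
Taylor's formula gives $\Rem_{N-k}[F^k_{u,t}]=O(h^{k\gamma}|V|^{N-k+1})$. Hence
$\Delta=O(h^a)$.

Now add the drift. With $\bar y=\Phi_{s,u}(y)$ we have
\[
\Phi_{u,t}(\bar y)-\Phi_{s,t}(y)=\Delta(y)
+\big(F_{u,t}(\bar y)-F_{u,t}(\Psi_{s,u}(y))\big)
+(t-u)\big(f_0(\bar y)-f_0(y)\big).
\]
The last two terms are $O(h^{1+\gamma})$, hence $O(h^a)$. Since
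$\Phi_{u,t}'=1+O(h^\gamma)$, this proves \eqref{defect}. The bound \eqref{small}
is immediate from \eqref{Fbound}.

If $f\in\CC_b^{\alpha_1}$, the bounds on $F$, $F'$ and $\Delta$ are uniform on
$\R$. If $f$ is affine, only the arities $0$ and $1$ contribute, and a populated
multi-index with these arities has exactly one factor of arity $0$. Then $F$ and
$\Delta$ are affine. Their bounds on $[-1,1]$ therefore extend to $\R$ with a
factor $1+|y|$, and the bound on $F'$ is uniform. Under \eqref{G} the drift
terms carry at most a factor $1+|y|$, and none if $f$ and $f_0$ are bounded.
This gives the claims on $L$ and $B$.

Finally let $\alpha_1\ge1/\gamma$. Differentiate \eqref{Delta}, using
\[
\Rem_m[G]'=\Rem_m[G']+V'\,\Rem_{m-1}[G'].
\]
For $G=F^k_{u,t}$ and $m=N-k$, Taylor's formula bounds the first term by
$O(h^{k\gamma}|V|^{m+\theta})=O(h)$ and the second by
$O(h^{\gamma+k\gamma}|V|^m)=O(h^a)$. Thus $\Delta'=O(h)$, which is the first
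half of \eqref{derivative}. For the second half, $\partial F^k_{u,t}$ has a
locally bounded derivative if $k<N$, while $\partial F^N_{u,t}$ varies by
$O(h^{N\gamma+\theta})$ over a distance $O(h)$. It remains to note that
$N\gamma+\theta\ge(N+\theta)\gamma=1$.
\end{proof}

\section{Existence and uniqueness of solutions}\label{sec:sol}

\subsection{Davie solutions}

For a path $Y$ on a compact subinterval of $[0,T]$, write
$r_{s,t}=|Y_t-\Phi_{s,t}(Y_s)|$.

\begin{definition}
The path $Y$ is a \emph{Davie solution} if $r_{s,t}=O(h^b)$ for some $b>1$. We
denote by $\Sol_{s,t}(y)$ the set of Davie solutions on $[s,t]$ with $Y_s=y$.
\end{definition}

A Davie solution is bounded, and hence continuous by \eqref{small}. For any path
with $|Y|\le R$, the estimate \eqref{defect} gives
\begin{equation}\label{triangle}
r_{s,t}\le r_{u,t}+(1+Lh^\gamma)\,r_{s,u}+Bh^a.
\end{equation}
In particular, the concatenation of two solutions is a solution. In the next two
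results, $C$ denotes constants that depend only on $L$, $\gamma$ and $T$.

\begin{lemma}\label{lem:halving}
Let $Y$ be a path with $|Y|\le R$, and let
$\rho(\tau)=\sup\{r_{s,t}:t-s\le\tau\}$. Then
\begin{equation}\label{halving}
\frac{\rho(\tau)}{\tau}\le C\Big(\frac{\rho(\eps)}{\eps}+B\tau^{a-1}\Big)
\qquad\text{for }0<\eps\le\tau\le T.
\end{equation}
If $Y$ is a Davie solution, then $r_{s,t}\le CBh^a$.
\end{lemma}

\begin{proof}
Taking for $u$ the midpoint in \eqref{triangle}, we get
\[
\frac{\rho(\tau)}{\tau}\le(1+L\tau^\gamma)\,\frac{\rho(\tau/2)}{\tau/2}+B\tau^{a-1}.
\]
Iterate until the scale lies in $(\eps/2,\eps]$, where the ratio is at most
$2\rho(\eps)/\eps$. The product $\prod_j(1+L(2^{-j}T)^\gamma)$ and the sum
$\sum_j2^{-j(a-1)}$ converge, which proves \eqref{halving}. For a solution, let
$\eps\to0$.
\end{proof}

\begin{proposition}\label{prop:exist}
For each $R\ge1$ there is $\delta_R>0$ with the following property. If
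$|y|\le R/2$ and $t-s\le\delta_R$, then $\Sol_{s,t}(y)$ is non-empty and compact
for the uniform norm, and its elements are bounded by $R$. Under \eqref{G} this
holds for all $s\le t$ and all $y$, with a bound $c(1+|y|)$.
\end{proposition}

\begin{proof}
Let $t_j=s+j\eps$. The Euler path is defined by $Y_s=y$ and
$Y_v=\Phi_{t_j,v}(Y_{t_j})$ for $v\in[t_j,t_{j+1}]$, $v\le t$. It is continuous,
and we stop it if $|Y|$ reaches $R$. Within one cell $[t_j,t_{j+1}]$ we have
$r_{u,v}\le B\eps^a$ by \eqref{defect}. An interval of length $\eps$ is covered
by two adjacent cells, so $\rho(\eps)\le CB\eps^a$ by \eqref{triangle}. Now
\eqref{halving} and \eqref{small} give
\begin{equation}\label{euler}
r_{u,v}\le CB\max(v-u,\eps)^a,\qquad |Y_v-Y_u|\le CB\max(v-u,\eps)^\gamma.
\end{equation}
An element of $\Sol_{s,t}(y)$, stopped in the same way, satisfies \eqref{euler}
with $\eps=0$.

Choose $\delta_R\le T$ with $CB\delta_R^\gamma<R/2$. For $\eps\le\delta_R$, none
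of these paths reaches $\pm R$, so none is stopped. By \eqref{euler} and the
Arzel\`a--Ascoli theorem, the Euler paths converge along some sequence
$\eps\to0$, and the limit is a solution. The same bounds show that
$\Sol_{s,t}(y)$ is closed and equicontinuous, hence compact.

Under \eqref{G} we can take $\delta_R=\delta$ independent of $R$. Apply the
result on at most $\lceil T/\delta\rceil$ consecutive intervals, doubling $R$
each time, and concatenate.
\end{proof}

\begin{theorem}\label{thm:unique}
If $\alpha_1\ge1/\gamma$, two Davie solutions with the same initial time and
value coincide on their common interval.
\end{theorem}

\begin{proof}
Let $Y$ and $Z$ be the solutions, and let $g=|Y-Z|$. Write
$G[y,w]=\int_0^1G'(\lambda y+(1-\lambda)w)\,\dd\lambda$ for the difference
quotient of a function $G$, and put
\[
q_{s,t}=\Psi_{s,t}[Y_s,Z_s]=1+O(h^\gamma).
\]
Fix $h_0\le1$ such that $\frac12\le q_{s,t}\le2$ for $h\le h_0$. We claim that,
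for some constant $C$ and all $h\le h_0$,
\begin{align}
q_{s,u}\,q_{u,t}&\le e^{Ch}q_{s,t},\label{mult}\\
g_t&\le e^{Ch}q_{s,t}\,g_s\qquad\text{if }g_s\ge h^{a-1}.\label{step}
\end{align}
Indeed, the chain rule for difference quotients reads
\[
(\Psi_{u,t}\circ\Psi_{s,u})[Y_s,Z_s]
=\Psi_{u,t}\big[\Psi_{s,u}(Y_s),\Psi_{s,u}(Z_s)\big]\,q_{s,u}.
\]
We have $\Psi_{s,u}(Y_s)=Y_u+O(h)$, and likewise for $Z$. By \eqref{derivative},
the left side is $q_{s,t}+O(h)$ and the right side is $q_{u,t}q_{s,u}+O(h)$.
This proves \eqref{mult}. Subtracting the expansions of $Y$ and $Z$, with the
remainder given by Lemma \ref{lem:halving}, we get
$g_t\le(q_{s,t}+O(h))\,g_s+O(h^a)$. This proves \eqref{step}.

Decrease $h_0$ so that $e^{Ch_0}<2^{a-1}$. If $g$ is not identically zero, there
are times $s_0<t\le s_0+h_0$ with $g_{s_0}=0<g_t$. For large $n$, let $s$ be the
last time in $[s_0,t]$ at which $g_s=2^{-n(a-1)}$. Then $g\ge2^{-n(a-1)}$ on
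$[s,t]$. Cut $[s,t]$ into $2^n$ equal pieces $[t_j,t_{j+1}]$. Their length is at
most $2^{-n}$, so \eqref{step} applies to each of them. They arise from $n$
rounds of halving, and by \eqref{mult} each round multiplies the product of the
$q$'s by at most $e^{Ch}$. Therefore
\[
g_t\le e^{Ch}g_s\prod_jq_{t_j,t_{j+1}}\le e^{C(n+1)h}\,q_{s,t}\,g_s
\le2e^{C(n+1)h_0}\,2^{-n(a-1)}.
\]
The right side tends to $0$ as $n\to\infty$, which contradicts $g_t>0$.
\end{proof}

\subsection{Flow solutions}

\begin{definition}
An open subset $\mathcal O$ of $\{(s,t,y):0\le s\le t\le T,\ y\in\R\}$ is
\emph{admissible} if it has two properties. First, $(s,t,y)\in\mathcal O$
implies $(s,u,y)\in\mathcal O$ for $s\le u\le t$. Second, for each compact $K$
there is $T(K)>0$ such that $(s,t,y)\in\mathcal O$ whenever $y\in K$ and
$h\le T(K)$.

A \emph{local flow solution} is a real function $\varphi$ on an admissible set
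such that $\varphi_{s,t}(y)=\varphi_{u,t}(\varphi_{s,u}(y))$ whenever both sides
are defined, and such that, for some $b>1$ and each compact $K$,
\begin{equation}\label{flow}
|\varphi_{s,t}(y)-\Phi_{s,t}(y)|\le c_Kh^b\qquad\text{for }y\in K,\ h\le T(K).
\end{equation}
It is \emph{global} if $T(K)=T$ for every $K$.
\end{definition}

\begin{theorem}\label{thm:flow}
Let $\mathcal O$ be the set of $(s,t,y)$ such that $|y|<R/2$ and $h<\delta_R$
for some $R\ge1$. Under \eqref{G}, let $\mathcal O$ be the set of all $(s,t,y)$
instead. Then
\[
\varphi^+_{s,t}(y)=\max\{Y_t:Y\in\Sol_{s,t}(y)\},\qquad
\varphi^-_{s,t}(y)=\min\{Y_t:Y\in\Sol_{s,t}(y)\}
\]
are flow solutions on $\mathcal O$, with $b=a$. Under \eqref{G} the constant in
\eqref{flow} can be taken to be $c(1+|y|)$, and to be $c$ if in addition $f$ and
$f_0$ are bounded.

If $\alpha_1\ge1/\gamma$, every flow solution $\varphi$ satisfies
$\varphi_{s,t}(Y_s)=Y_t$ for every Davie solution $Y$ on $[s,t]$, whenever the
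left side is defined. In particular $\varphi=\varphi^+$ on their common domain.
\end{theorem}

\begin{proof}
The set $\mathcal O$ is admissible, and the extrema exist by Proposition
\ref{prop:exist}. Lemma \ref{lem:halving} gives \eqref{flow} with the constant
$CB$, whose dependence on $R$ is described in Proposition \ref{prop:taylor}.

We check the flow property for $\varphi^+$; the case of $\varphi^-$ is
symmetric. Let $w=\varphi^+_{s,u}(y)$. Concatenation shows that
$\varphi^+_{u,t}(w)\le\varphi^+_{s,t}(y)$. Conversely, take $Y\in\Sol_{s,t}(y)$
and $Z\in\Sol_{u,t}(w)$, so that $Y_u\le Z_u$. Either $Y_t\le Z_t$, or the two
paths meet. In the second case, following $Z$ until they meet and $Y$ afterwards
gives an element of $\Sol_{u,t}(w)$ that ends at $Y_t$. In both cases
$Y_t\le\varphi^+_{u,t}(w)$.

For the last assertion, let $K$ be a compact neighbourhood of the range of $Y$.
By \eqref{flow} and \eqref{small}, the path $v\mapsto\varphi_{u,v}(Y_u)$ stays
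in $K$ for a time $\delta\in(0,T(K)]$ that does not depend on $u$. During that
time it is a Davie solution, by the flow property and \eqref{flow}. So it equals
$Y$ by Theorem \ref{thm:unique}. Composing steps of length at most $\delta$
gives $\varphi_{s,t}(Y_s)=Y_t$.
\end{proof}

This completes the proof of parts (i) and (ii) of Theorem \ref{main}.

\subsection{Failure of uniqueness below the threshold}

\begin{proposition}
Let $N<\alpha<1/\gamma$, $d=2$ and $f_0=0$. There are $f\in\CC_b^\alpha$ and a
multi-index rough path of regularity $\gamma$ such that
$\varphi^-_{0,t}(0)<\varphi^+_{0,t}(0)$ for all $t>0$. Moreover, no flow
solution of this equation is continuous in $y$.
\end{proposition}

\begin{proof}
\emph{The equation.} Let $W$ be a $\gamma$-H\"older and $A$ an
$N\gamma$-H\"older real path, both to be chosen. Write $z_i=z_{(i,0)}$ and
$U_{s,t}=\exp_\star((W_t-W_s)z_1)$, and set
\begin{align*}
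\X_{s,t}={}&\sum_{m=0}^N\int_{s<v_1<\dots<v_m<t}
U_{s,v_1}\star z_0\star U_{v_1,v_2}\star\dots\star z_0\star U_{v_m,t}\,\dd v\\
&+(A_t-A_s)\,z_1^{N-1}z_{(2,N-1)},
\end{align*}
where the term $m=0$ is $U_{s,t}$. For smooth $W$, the sum over $m$ solves
$\partial_tP=P\star(z_0+\dot W_tz_1)$, starting from the unit at $t=s$. So it is
a character and satisfies Chen's relation. Both properties pass to uniform
limits of $W$. They also survive the addition of the last term, which is an
additive multiple of a populated multi-index of the top degree $N$. The forests
in the $m$-th term have $m$ variables of type $0$, and those with $k$ variables
of type $1$ have coefficient $O(h^{m+k\gamma})$. Hence $\X$ is a multi-index
rough path of regularity $\gamma$.

Let $\kappa=\alpha-N+1\in(1,2)$. Take $f_1=1$, and take a compactly supported
$f_2\in\CC_b^\alpha$ such that $\sigma=f_2^{(N-1)}$ equals $\max(y,0)^\kappa$
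for $y\le1$. Then $\sigma$ is Lipschitz and
\[
\Phi_{s,t}(y)=y+W_t-W_s+\sigma(y)(A_t-A_s).
\]

\emph{The driver.} Let $\eps_n=n^{-1/\alpha}$. Since $\alpha\gamma<1$, we can
tile $(0,T]$ from right to left by intervals $J_1,J_2,\dots$ of lengths
$|J_n|=c\,\eps_n^{1/\gamma}$. We define continuous paths $W$, $A$ and $\eta$,
all equal to $0$ at time $0$. At the left end of $J_n$ they take the values $0$,
$0$ and $\eps_{n+1}$. On the four quarters of $J_n$ they move as follows, and a
path that is not mentioned stays constant.
\begin{enumerate}
\item $\eta$ rises linearly to $\eps_n$, and $\dot A=\dot\eta/\eta^\kappa$.
\item $W$ falls linearly to $-\eps_n$.
\item $A$ returns linearly to $0$.
\item $W$ returns linearly to $0$.
\end{enumerate}
We have $\eps_n-\eps_{n+1}\le\eps_n^{1+\alpha}$, $\eps_{n+1}\ge\eps_n/2$ and
$1+\alpha-\kappa=N$. So on $J_n$, uniformly in $n$,
\[
\dot W=O(\eps_n/|J_n|)=O(|J_n|^{\gamma-1}),\qquad
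\dot A=O(\eps_n^N/|J_n|)=O(|J_n|^{N\gamma-1}).
\]
As $W$ and $A$ vanish at the ends of every $J_n$, they have the required
H\"older regularity on $[0,T]$.

\emph{Two solutions.} On $[s,T]$ with $s>0$, the paths $W$ and $A$ are
Lipschitz. There the Davie solutions are exactly the Lipschitz solutions of
\begin{equation}\label{ode}
\dot Y=\dot W+\sigma(Y)\dot A\qquad\text{almost everywhere.}
\end{equation}
The path $W$ solves \eqref{ode}, because $W\le0$. So does $W+\eta$, as one
checks on each quarter; on the third, $W+\eta=0$. Both paths are bounded by $1$,
so Lemma \ref{lem:halving} bounds their remainders by $CBh^a$, uniformly in
$s>0$. By continuity, both belong to $\Sol_{0,T}(0)$. Thus
$\varphi^+_{0,t}(0)-\varphi^-_{0,t}(0)\ge\eta_t>0$ for $t>0$.

Two solutions that meet at a positive time agree afterwards, by uniqueness for
\eqref{ode}. So a solution starting above $0$ at time $0$ is at least $W+\eta$,
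and one starting below $0$ is at most $W$. As in the proof of Theorem
\ref{thm:flow}, the trajectories of a flow solution $\varphi$ that start in
$[-1,1]$ are Davie solutions for a fixed short time. Hence $\varphi_{0,t}$ is
discontinuous at $0$ for all small $t>0$.
\end{proof}

This proves part (iii). It also shows that the statement of \cite{BBH} cannot be
restored by admitting only continuous flows.

\section{Translation of the driver}\label{sec:trans}

Let $\ell_0,\dots,\ell_d\colon\M\to\R$ vanish when $|\beta|_\gamma>M$, and put
\[
p_i=\sum_{z^\beta\in\M}\frac{\ell_i(z^\beta)}{S(z^\beta)}\,z^\beta,\qquad
f_i^\ell=\Upsilon_f[p_i].
\]
The \emph{translation} $T_\ell$ is the substitution $z_{(i,k)}\mapsto D^kp_i$.
It preserves the span of $\M$ and does not lower degrees.

A multi-index rough path extends uniquely to all degrees, keeping Chen's
relation and the bounds $\X_{s,t}(z^\beta)=O(h^{\gamma|\beta|})$
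\cite[Proposition 3.13]{Li23}. This result serves only to define $T_\ell\X$; our
argument applies to any higher coefficients with these bounds. Let
$\hat x_{s,t}$ be the resulting formal series, and set
$T_\ell\X=\exp_\bullet(T_\ell\hat x)$, without truncation. In \cite{BBH}, the
equation driven by $T_\ell\X$ is defined as in Section \ref{sec:sol}, with
$\Phi$ replaced by
\begin{equation}\label{tPhi}
\widetilde\Phi_{s,t}=\id+\sum_{z^\beta\in\M,\ |\beta|_\gamma\le\lfloor M/\gamma\rfloor}
\frac{(T_\ell\X)_{s,t}(z^\beta)}{S(z^\beta)}\,\Upsilon_f[z^\beta].
\end{equation}
We write $\Phi^\ell$ for the expansion \eqref{Phi} built from $\X$ and the
fields $f_i^\ell$.

Two conventions are needed for these expansions to make sense. First,
$\Phi^\ell$ involves the derivatives that occur in $\Upsilon_f[p_0]$ and in
$\Upsilon_f[D^{N-1}p_i]$, $1\le i\le d$. Their order is at most $M+N-2$, so for
$f$ they exist when $\alpha_1>MN$. For $f_0$ we assume that they exist and are
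continuous. This is the proviso in Theorem \ref{main}(iv). It holds
automatically in the usual case, where type $0$ enters only through a multiple
of $z_{(0,0)}$ in $p_0$. Second, a term of \eqref{tPhi} with coefficient
$O(h^a)$ has no effect on the notion of solution. Such a term is omitted if it
involves more derivatives than the fields possess. The proof below shows that
all other terms are defined.

\begin{theorem}
Under the hypotheses of Theorem \ref{main}(iv),
$\widetilde\Phi_{s,t}=\Phi^\ell_{s,t}+O(h^a)$. Consequently the two equations
have the same Davie solutions and the same flow solutions.
\end{theorem}

\begin{proof}
Let $\bar x_{s,t}=hz_{(0,0)}+\sum_{k=1}^Nx^{[k]}_{s,t}$, so that
$\Phi^\ell_{s,t}=\id+\Upsilon_{f^\ell}[\bar x_{s,t}]$. A monomial of
$\hat x_{s,t}-\bar x_{s,t}$ either has degree greater than $N$, or has degree at
least $2$ and a variable of type $0$. In both cases its coefficient is $O(h^a)$.
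Each coefficient of $T_\ell(\hat x_{s,t}-\bar x_{s,t})$ is a fixed finite
combination of these, and so is $O(h^a)$ too. The monomials of
$T_\ell\bar x_{s,t}$ satisfy $|\beta|_\gamma\le MN\le\lfloor M/\gamma\rfloor$,
so they all lie in the range of summation of \eqref{tPhi}. Therefore
\[
\widetilde\Phi_{s,t}=\id+\Upsilon_f[T_\ell\bar x_{s,t}]+O(h^a).
\]
Finally,
\begin{equation}\label{subst}
\Upsilon_f[T_\ell\bar x_{s,t}]=\Upsilon_{f^\ell}[\bar x_{s,t}],
\end{equation}
because both sides are obtained from $\bar x_{s,t}$ by substituting
$\Upsilon_f[D^kp_i]=(f_i^\ell)^{(k)}$ for $z_{(i,k)}$.
\end{proof}

This proves part (iv) and completes the proof of Theorem \ref{main}.

\begin{remark}
The translated equation is thus solved by applying Section \ref{sec:sol} to the
fields $f_i^\ell$. In the usual case above, or for any $\ell$ if
$f_0\in\CC^{\alpha_1}$, the fields $f_1^\ell,\dots,f_d^\ell$ have regularity
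$\alpha_1-M+1>N$, and $f_0^\ell$ has regularity greater than $1$. So a local
flow solution exists. It is unique if $\alpha_1-M+1\ge1/\gamma$, which follows
from $\alpha_1>MN$ when $M,N\ge2$. In the usual case, condition \eqref{G} passes
to the translated fields, and the flow is then global.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B15} I.~Bailleul. Flows driven by rough paths.
\emph{Rev. Mat. Iberoam.} 31 (2015), 901--934.

\bibitem{BBH} C.~Bellingeri, Y.~Bruned, Y.~Hou. Flows driven by multi-indices
rough paths. arXiv:2502.14771.

\bibitem{BL1} A.~Brault, A.~Lejay. The non-linear sewing lemma I: weak
formulation. arXiv:1810.11987.

\bibitem{BL2} A.~Brault, A.~Lejay. The non-linear sewing lemma II: Lipschitz
continuous formulation. arXiv:1810.11988.

\bibitem{BEH} Y.~Bruned, K.~Ebrahimi-Fard, Y.~Hou. Multi-indice B-series.
arXiv:2402.13971.

\bibitem{BHLZ} Y.~Bruned, Y.~Hou, P.~Laubie, Z.~Zhu. Banach fixed point and flow
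approach for rough analysis. arXiv:2602.17437.

\bibitem{Dav} A.~M.~Davie. Differential equations driven by rough paths: an
approach via discrete approximation. \emph{Appl. Math. Res. Express} (2008).
arXiv:0710.0772.

\bibitem{FV10} P.~K.~Friz, N.~B.~Victoir. \emph{Multidimensional Stochastic
Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{Gub10} M.~Gubinelli. Ramification of rough paths.
\emph{J. Differential Equations} 248 (2010), 693--721.

\bibitem{KL23} H.~Kern, T.~Lyons. Flow techniques for non-geometric RDEs on
manifolds. arXiv:2310.13556.

\bibitem{Lej} A.~Lejay. Constructing general rough differential equations
through flow approximations. arXiv:2006.10309.

\bibitem{Li23} P.~Linares. Insertion pre-Lie products and translation of rough
paths based on multi-indices. arXiv:2307.06769.

\bibitem{Lyo98} T.~Lyons. Differential equations driven by rough signals.
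\emph{Rev. Mat. Iberoam.} 14 (1998), 215--310.

\bibitem{OG} J.-M.~Oudom, D.~Guin. On the Lie enveloping algebra of a pre-Lie
algebra. \emph{J. K-Theory} 2 (2008), 147--167.

\end{thebibliography}

\end{document}
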